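\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\h}{{\cal H}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\C}{{\cal C}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Edges and cliques in graphs with bounded clique number and circumference: all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\C_{\ge k}$ be the family of cycles of length at least $k$. Dou, Ning, and Peng determined the Tur\'an number of $\{K_r,\C_{\ge k}\}$ for $r\ge\lfloor (k-1)/2\rfloor+2$. For smaller $r$ they determined it when $n\ge k^3/4$, and asked for the remaining values. We solve this problem for all $n$ and describe all extremal graphs for these smaller $r$. More generally, we determine the maximum number of copies of $K_s$ in an $n$-vertex $\{K_r,\C_{\ge k}\}$-free graph for all $n$, $k$, $r$, and $s$. We do the same with the path $P_k$ in place of $\C_{\ge k}$, which answers two questions of Dawkins and Kirsch. We also solve the 2-connected and connected versions of these problems under any lower bound on the minimum degree.
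\end{abstract}

\section{Introduction}
A graph is {\it $\h$-free} if none of its subgraphs belongs to the family $\h$. Let $N_s(G)$ be the number of copies of $K_s$ in $G$, and let $\ex(n,K_s,\h)$ be the maximum of $N_s(G)$ over all $\h$-free graphs $G$ of order $n$. The case $s=2$ is the {\it Tur\'an number} $\ex(n,\h)$. We write $P_k$ for the path on $k$ vertices, $\C_{\ge k}$ for the family of cycles of length at least $k$, $I_n$ for the edgeless graph of order $n$, and $\vee$ for the join. The Tur\'an graph $T(n,p)$ is the complete $p$-partite graph of order $n$ with parts as equal as possible, so $T(n,p)=K_n$ if $n\le p$. For a forbidden clique, the answer is classical.

\begin{theorem}[Tur\'an \cite{T41}, Zykov \cite{Z49}]\label{zykov}
Let $p,s\ge1$. Every $K_{p+1}$-free graph $G$ of order $n$ satisfies $N_s(G)\le N_s(T(n,p))$. For $s=2$, equality holds only for $G=T(n,p)$.
\end{theorem}

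The study of $\ex(n,P_k)$ and $\ex(n,\C_{\ge k})$ began with Erd\H{o}s and Gallai \cite{EG59}. Woodall \cite{W76} found the exact value for cycles, and Kopylov \cite{K77} solved the 2-connected problem. Luo \cite{L18} extended Kopylov's theorem to cliques, Ning and Peng \cite{NP} added a minimum degree condition, and Chakraborti and Chen \cite{CC} determined $\ex(n,K_s,P_k)$ and $\ex(n,K_s,\C_{\ge k})$.

More recent work imposes both kinds of restriction. Alon and Frankl \cite{AF} forbade a clique and a matching, Katona and Xiao \cite{KX} a clique and a path, and Dou, Ning, and Peng \cite{DNP} a clique and all long cycles. We use the notation of \cite{DNP}. Put
\[
t=\lfloor (k-1)/2\rfloor,\qquad n-1=p(k-2)+q\quad(0\le q\le k-3).
\]
Let $F(n,k,r)$ be obtained by gluing $p$ copies of $T(k-1,r-1)$ and one copy of $T(q+1,r-1)$ at a single vertex, let $f(n,k,r)$ be its number of edges, and let
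\[
G_2=T(t,r-2)\vee I_{n-t}.
\]

\begin{theorem}[Dou--Ning--Peng \cite{DNP}]\label{DNP}
Let $\h=\{K_r,\C_{\ge k}\}$ and $n\ge k\ge5$. If $t+2\le r<k$, then $\ex(n,\h)=f(n,k,r)$ for even $k$ and $\ex(n,\h)=\max\{f(n,k,r),e(G_2)\}$ for odd $k$. If $3\le r\le t+1$ and $n\ge k^3/4$, then $\ex(n,\h)=e(G_2)$.
\end{theorem}

The range $r\le t+1$, $n<k^3/4$ is posed as an open problem in \cite{DNP}. Dou, Hu, and Peng \cite{DHP} replaced $K_r$ by a general graph, again for large $n$. Dawkins and Kirsch treated nonhamiltonian graphs, that is, the case $n=k$, apart from some small orders (see \cite{DK}). In \cite{DK} they ask for the maximum number of edges or cliques in a $K_r$-free graph of bounded circumference, and in a $\{K_r,P_k\}$-free graph. Our main result settles the problem for cycles.

\begin{theorem}\label{main}
Let $\h=\{K_r,\C_{\ge k}\}$. For all $n\ge k\ge5$ and $r>s\ge2$,
\[
\ex(n,K_s,\h)=\max\{N_s(F(n,k,r)),\,N_s(G_2)\}.
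\]
In particular, $\ex(n,\h)=\max\{f(n,k,r),e(G_2)\}$.
\end{theorem}

\noindent
{\bf Remark 1:} The excluded parameters are trivial. If $s\ge r$, there is no $K_s$. If $n<k$, Theorem \ref{zykov} applies. If $k\le4$, every block is an edge or a triangle.

\medskip
In the range left open by Theorem \ref{DNP}, we also find all graphs with the maximum number of edges. Two further graphs occur for even $k$. If $t\le 2r-5$, choose a vertex $z$ that forms a part of size one in $T(t,r-2)$ and two vertices $u,u'$ of $I_{n-t}$, and put $G_3=G_2-u'z+uu'$. If $t\le 2r-6$, put $G_4=T(t,r-3)\vee(K_2\cup I_{n-t-2})$. The analogue of $G_3$ for paths appears in the work of Fang, Zhu, and Chen \cite{FZC}.

\begin{theorem}\label{extremal}
Let $\h=\{K_r,\C_{\ge k}\}$, $n\ge k\ge5$, and $3\le r\le t+1$. A graph $G$ of order $n$ is $\h$-free with $\ex(n,\h)$ edges if and only if one of the following holds.

\noindent
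$(1)$ $f(n,k,r)\ge e(G_2)$, $G$ is connected, and its blocks are $p$ copies of $T(k-1,r-1)$ and, if $q\ge1$, one copy of $T(q+1,r-1)$.

\noindent
$(2)$ $f(n,k,r)\ge e(G_2)$, $q=k-4$, $r-1$ divides $k-2$, $G$ is connected, and its blocks are $p-1$ copies of $T(k-1,r-1)$ and two copies of $T(k-2,r-1)$.

\noindent
$(3)$ $f(n,k,r)\le e(G_2)$, and either $G=G_2$, or $k$ is even and $G$ is $G_3$ $($if $t\le2r-5)$ or $G_4$ $($if $t\le 2r-6)$.
\end{theorem}

For paths, put $t'=\lfloor k/2\rfloor-1$. The value of $\ex(n,\{K_r,P_k\})$ was known for all $n$ when $r\ge t'+2$ \cite{DNP}, and for large $n$ otherwise \cite{KX}. Fang, Zhu, and Chen \cite{FZC} determined $\ex(n,K_s,\{K_r,P_k\})$ for large $n$ outside an exceptional range of parameters. In that range they gave an upper bound which is attained when $k-1$ divides $n$. We obtain the exact value in every case.

\begin{theorem}\label{path}
Let $n\ge k\ge4$ and $r>s\ge2$, and write $n=p'(k-1)+q'$ with $0\le q'\le k-2$. Then $\ex(n,K_s,\{K_r,P_k\})$ equals
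\[
\max\big\{p'N_s(T(k-1,r-1))+N_s(T(q',r-1)),\ N_s(T(t',r-2)\vee I_{n-t'})\big\}.
\]
\end{theorem}

As in \cite{DNP}, the essential case is that of 2-connected graphs. We need the following $K_r$-free versions of Kopylov's graphs, which adapt those of \cite{DNP} to small $r$. For $a\ge1$, put
\[
\mu(a)=a+\lceil a/(r-2)\rceil,\quad\textrm{so that}\quad T(\mu(a),r-1)=T(a,r-2)\vee I_{\mu(a)-a}.
\]
Let $n\ge k\ge3$ and $1\le a\le t$. If $k-a\le\mu(a)$, define $J(n,a,k)=T(a,r-2)\vee I_{n-a}$. Otherwise, choose a set $B$ in $T(k-a,r-1)$ that induces $T(a,r-2)$, and obtain $J(n,a,k)$ by adding $n-k+a$ new vertices, each with neighborhood $B$.

\begin{theorem}\label{conn}
Let $r>s\ge2$.

\noindent
$(1)$ Let $n\ge k\ge5$ and $2\le d\le t$. Among 2-connected $\{K_r,\C_{\ge k}\}$-free graphs of order $n$ with minimum degree at least $d$, the maximum of $N_s$ is
\[
\max\{N_s(J(n,d,k)),\,N_s(J(n,t,k))\}.
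\]
$(2)$ Let $n\ge k\ge4$ and $1\le d\le t'$. Among connected $\{K_r,P_k\}$-free graphs of order $n$ with minimum degree at least $d$, the maximum of $N_s$ is
\[
\max\{N_s(J(n,d,k-1)),\,N_s(J(n,t',k-1))\}.
\]
\end{theorem}

For $s=d=2$ and $r\le t+1$, part $(1)$ gives the value
\[
\max\{e(T(k-2,r-1))+2(n-k+2),\,e(G_2)\}
\]
for all $n\ge k$. In \cite{DNP} this case was solved for $n\ge k^2/2$.

Section 2 contains the proof of Theorem \ref{conn}. Theorems \ref{main}, \ref{extremal}, and \ref{path} are proved in Section 3, and Section 4 closes with some remarks.

\section{Proof of Theorem \ref{conn}}
We use Kopylov's disintegration method \cite{K77} and count cliques along the disintegration, as Luo did \cite{L18}. Two points make this work for small $r$. First, we saturate the graph with respect to long cycles only, and allow copies of $K_r$ to appear. (In \cite{DNP} the graph is saturated with respect to both restrictions.) The saturated graph supplies a vertex ordering, which we then apply to the original graph. Second, we stop deleting vertices while at least $\mu(t)$ remain, and apply Theorem \ref{zykov} to the rest. Nothing is lost by this, since $G_2$ is itself built from $T(\mu(t),r-1)$ by adding vertices of degree $t$.

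Fix $r>s\ge2$. For integers $x\ge0$ and $a\ge1$, define
\[
\tau(x)=N_s(T(x,r-1)),\qquad \sigma(x)=N_{s-1}(T(x,r-2)),\qquad \lambda(x)=x-\Big\lfloor\frac{x}{r-1}\Big\rfloor,
\]
\[
L_a(x)=N_s(T(a,r-2))+(x-a)\sigma(a).
\]
Thus $L_a(x)=N_s(T(a,r-2)\vee I_{x-a})$ for $x\ge a$. We have $\sigma(0)=\tau(0)=\tau(1)=0$. The function $\lambda$ is nondecreasing, and $\lambda(x+2)>\lambda(x)$.

\begin{lemma}\label{tangent}
$(1)$ $\tau(x+1)-\tau(x)=\sigma(\lambda(x))$. Both $\tau$ and $\sigma$ are nondecreasing and convex. In particular, $\sigma(2x)\ge2\sigma(x)$.

\noindent
$(2)$ $\lambda(\mu(a)-1)=a$, $L_a(\mu(a))=\tau(\mu(a))$, and $L_a(x)\le\tau(x)$ for all $x\ge0$.
\end{lemma}
{\bf Proof:} A vertex added to a smallest part of $T(x,r-1)$ has neighborhood $T(\lambda(x),r-2)$, which gives the identity in $(1)$. Since $\sigma$ and $\lambda$ are nondecreasing, $\tau$ is convex. If $s=2$, then $\sigma(x)=x$. If $s\ge3$, then $\sigma$ is the function $\tau$ for the parameters $r-1$ and $s-1$, so it is convex too.

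Let $c=\lceil a/(r-2)\rceil$. The parts of $T(a,r-2)$ have size $c-1$ or $c$. So adding a part of size $c-1$ gives $T(\mu(a)-1,r-1)$, in which the new part is smallest, and adding a part of size $c$ gives $T(\mu(a),r-1)$. Hence $\lambda(\mu(a)-1)=a$, and the affine function $L_a$ agrees with $\tau$ at the consecutive integers $\mu(a)-1$ and $\mu(a)$. By convexity, $L_a\le\tau$ everywhere. \hfill$\square$

\medskip
Write $h(n,a,k)=N_s(J(n,a,k))$. By the construction and Lemma \ref{tangent},
\begin{equation}\label{hform}
h(n,a,k)=\tau(x)+(n-x)\sigma(a),\qquad\textrm{where } x=\max\{k-a,\mu(a)\}.
\end{equation}
Here $x<k\le n$, because $\mu(a)\le2a\le k-1$.

\begin{lemma}\label{construction}
The graph $J(n,a,k)$ is $(r-1)$-partite, $a$-connected, and $\{\C_{\ge k},P_{k+1}\}$-free.
\end{lemma}
{\bf Proof:} The graph $J=J(n,a,k)$ arises from $T(x,r-1)$, with $x$ as in \eqref{hform}, by adding vertices adjacent to an $a$-set $B$ that misses one of the parts. So $J$ is $(r-1)$-partite. Since $x\ge\mu(a)$, the complete multipartite graph $T(x,r-1)$ has minimum degree at least $a$ and is therefore $a$-connected. Hence so is $J$.

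All edges of $J-B$ lie inside a set $A$ of $k-2a\ge1$ vertices. Deleting $B$ cuts a cycle into at most $a$ pieces and a path into at most $a+1$ pieces. Each piece lies in $A$ or is a single vertex. So a cycle has at most $a+(k-2a)+(a-1)=k-1$ vertices, and a path has at most $k$ vertices. \hfill$\square$

\medskip
The {\it $(a+1)$-core} of a graph is its largest induced subgraph with minimum degree at least $a+1$, which may be empty. It is what remains after repeatedly deleting vertices of degree at most $a$.

\begin{lemma}[Kopylov \cite{K77}]\label{kpath}
Let $P$ be a path with ends $u$ and $w$ and at least three vertices in a 2-connected graph. Then the graph has a cycle of length at least $\min\{|V(P)|,d_P(u)+d_P(w)\}$, where $d_P(v)=|N(v)\cap V(P)|$.
\end{lemma}

The next lemma is due in substance to Kopylov; see also the formulation by F\"uredi, Kostochka, and Luo \cite[Theorem 5.1]{FKL}. We include the argument for completeness.

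\begin{lemma}\label{core}
$(1)$ If $G$ is a 2-connected $\C_{\ge k}$-free graph of order $n\ge k\ge5$, then for some $a$ with $2\le a\le t$, the $(a+1)$-core of $G$ has at most $k-a$ vertices.

\noindent
$(2)$ If $G$ is a connected $P_k$-free graph of order $n\ge k\ge4$, then for some $a$ with $1\le a\le t'$, the $(a+1)$-core of $G$ has at most $k-1-a$ vertices.
\end{lemma}
{\bf Proof:} $(1)$ Adding edges can only enlarge the cores. So we may assume that $G$ is edge-maximal $\C_{\ge k}$-free. Then any two nonadjacent vertices are joined by a path with at least $k$ vertices.

\begin{claim}\label{adjacent}
If $U,W\subseteq V(G)$ are nonempty and $\delta(G[U])+\delta(G[W])\ge k$, then any distinct $u\in U$ and $w\in W$ are adjacent.
\end{claim}
Suppose not, and let $P$ be a longest path among those joining a nonadjacent pair $u\in U$, $w\in W$. Then $|V(P)|\ge k$. If $u$ had a neighbor $u'\in U$ outside $P$, we would get a cycle of length more than $k$ when $u'w\in E(G)$, and a longer path of the same kind otherwise. So $d_P(u)\ge\delta(G[U])$, and similarly $d_P(w)\ge\delta(G[W])$. Lemma \ref{kpath} now gives a cycle of length at least $k$. This proves the claim.

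Let $X$ be the vertex set of the $(t+1)$-core. If $X=\emptyset$, take $a=t$. Otherwise $|X|\ge t+2$, and $X$ is a clique by Claim \ref{adjacent}, since $2t+2\ge k$. A clique of order $k-1$, together with two paths to it from an outside vertex, would give a cycle of length at least $k$. So $|X|\le k-2$, and $a=k-|X|$ satisfies $2\le a\le t$. Let $Y\supseteq X$ be the vertex set of the $(a+1)$-core. As $(|X|-1)+(a+1)=k$, Claim \ref{adjacent} shows that a vertex of $Y\setminus X$ would be adjacent to all of $X$, contrary to the maximality of $X$. Thus $|Y|=|X|=k-a$.

$(2)$ The graph $G\vee K_1$ is 2-connected and $\C_{\ge k+1}$-free. By $(1)$, there is an $a$ with $2\le a+1\le\lfloor k/2\rfloor$ such that its $(a+2)$-core has at most $k-a$ vertices. If the $(a+1)$-core of $G$ is nonempty, then together with the added vertex it lies in this $(a+2)$-core. So it has at most $k-1-a$ vertices. \hfill$\square$

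\medskip
We now bring in the bound on the clique number.

\begin{lemma}\label{count}
Let $n\ge k\ge3$, $1\le d\le a\le t$, and $m=\max\{k-t,\mu(t)\}$. Let $G$ be a $K_r$-free graph of order $n$ whose $(a+1)$-core has at most $k-a$ vertices.

\noindent
$(1)$ If $a\ge k-m$, then $V(G)$ has an ordering in which every vertex after the first $m$ has at most $t$ earlier neighbors, and $N_s(G)\le h(n,t,k)$.

\noindent
$(2)$ If $a<k-m$, then $h(n,d,k)=\tau(k-d)+(n-k+d)\sigma(d)$, and for some $\theta\in(0,1]$,
\[
N_s(G)\le\theta\,h(n,d,k)+(1-\theta)\,h(n,t,k).
\]
\end{lemma}
{\bf Proof:} List the vertices of the core first, followed by the other vertices in the reverse order of their deletion. Every vertex $v$ after the first $k-a$ has at most $a$ earlier neighbors, and these induce a $K_{r-1}$-free graph. By Theorem \ref{zykov}, $v$ is the last vertex of at most $\sigma(a)$ copies of $K_s$. Applying Theorem \ref{zykov} also to the first $x$ vertices, we get
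\begin{equation}\label{stop}
N_s(G)\le\tau(x)+(n-x)\sigma(a)\qquad\textrm{for every $x$ with } k-a\le x\le n.
\end{equation}
In case $(1)$, take $x=m$ and use $\sigma(a)\le\sigma(t)$ and \eqref{hform}.

In case $(2)$, put $g(i)=\tau(k-i)+(n-k+i)\sigma(i)$ for $0\le i\le k$. Then $N_s(G)\le g(a)$ by \eqref{stop}. The first term of $g$ is convex. The second is a product of nonnegative, nondecreasing, convex functions, so $g$ is convex. Since $k-d>m\ge\mu(d)$, we have $g(d)=h(n,d,k)$. Since $k-m\le t$, we have
\[
g(k-m)=\tau(m)+(n-m)\sigma(k-m)\le h(n,t,k).
\]
The assertion follows from $d\le a<k-m$ and the convexity of $g$. \hfill$\square$

\medskip
\noindent
{\bf Proof of Theorem \ref{conn}:} The lower bounds follow from Lemma \ref{construction}. For the upper bound in $(1)$, take $a$ from Lemma \ref{core}$(1)$. The $(a+1)$-core is not all of $G$, so $G$ has a vertex of degree at most $a$. Hence $a\ge d$, and Lemma \ref{count} gives $N_s(G)\le\max\{h(n,d,k),h(n,t,k)\}$. For $(2)$, argue in the same way with Lemma \ref{core}$(2)$, and apply Lemma \ref{count} with $k-1$ in place of $k$, noting that $\lfloor(k-2)/2\rfloor=t'$. \hfill$\square$

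\section{Proofs of Theorem \ref{main}, Theorem \ref{extremal}, and Theorem \ref{path}}
\subsection{Proofs of Theorem \ref{main} and Theorem \ref{path}}
We show that the claimed formula is superadditive and that it bounds each block (for cycles) or component (for paths). The two problems can be treated together. Let $\eps=1$ and $k\ge5$ for cycles, and let $\eps=0$ and $k\ge4$ for paths. Put
\[
\kappa=k-1+\eps,\qquad \ell=\lfloor(\kappa-1)/2\rfloor,\qquad d=1+\eps,\qquad \rho=k-1-\eps.
\]
Thus $\ell=t$ for cycles and $\ell=t'$ for paths. For $n\ge\eps$, write $n-\eps=i\rho+j$ with $0\le j<\rho$, and define
\[
\varphi(n)=i\,\tau(k-1)+\tau(j+\eps),\qquad M(n)=\max\{\varphi(n),L_\ell(n)\}.
\]
Then $M(n)$ is the value claimed in Theorem \ref{main} or Theorem \ref{path}. Note that $\varphi(n)=\tau(n)$ for $n\le k-1$ and that $\varphi(n+\rho)=\varphi(n)+\tau(k-1)$. Since $\tau$ is convex and $\tau(\eps)=0$, we also have
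\begin{equation}\label{slope}
\varphi(n)\le (n-\eps)\,\tau(k-1)/\rho.
\end{equation}

\begin{lemma}\label{glue}
$(1)$ If $a\ge1$ and $\tau(k-1)\ge\rho\,\sigma(a)$, then $L_a(n)\le\varphi(n)$ for all $n\ge\eps$.

\noindent
$(2)$ For $n_1,n_2\ge\eps$, we have $\varphi(n_1)+\varphi(n_2)\le\varphi(n_1+n_2-\eps)$ and $M(n_1)+M(n_2)\le M(n_1+n_2-\eps)$.
\end{lemma}
{\bf Proof:} $(1)$ By Lemma \ref{tangent}$(2)$,
\[
L_a(n)=L_a(j+\eps)+i\rho\,\sigma(a)\le\tau(j+\eps)+i\,\tau(k-1)=\varphi(n).
\]

$(2)$ For $\varphi$, it suffices to treat $\eps\le n_1\le n_2\le k-1$. As long as $n_1>\eps$ and $n_2<k-1$, replace $(n_1,n_2)$ by $(n_1-1,n_2+1)$. By convexity, $\tau(n_1)+\tau(n_2)$ does not decrease, and when the process stops it equals $\varphi(n_1+n_2-\eps)$.

If $\tau(k-1)\ge\rho\,\sigma(\ell)$, then $M=\varphi$ by $(1)$, and we are done. Otherwise, \eqref{slope} and $L_\ell(\eps)\le\tau(\eps)=0$ give $M(n)\le(n-\eps)\sigma(\ell)$ for all $n\ge\eps$. Hence
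\[
L_\ell(n_1)+M(n_2)\le L_\ell(n_1+n_2-\eps),
\]
and the same holds with $n_1$ and $n_2$ exchanged. Together with the inequality for $\varphi$, this covers all cases. \hfill$\square$

\medskip
Next we compare the two bounds of Lemma \ref{count} with $M(n)$. Put $m=\max\{\kappa-\ell,\mu(\ell)\}$.

\begin{lemma}\label{top}
If $n\ge k$, then $h(n,\ell,\kappa)\le M(n)$. Moreover, $h(n,\ell,\kappa)=L_\ell(n)$ unless $\kappa$ is even and $r\ge\ell+3$.
\end{lemma}
{\bf Proof:} If $\kappa$ is odd or $r\le\ell+1$, then $m=\mu(\ell)$ and $h(n,\ell,\kappa)=L_\ell(n)$. Otherwise $\kappa=2\ell+2$ and $m=\ell+2$. If $r=\ell+2$, then $T(m,r-1)=K_\ell\vee I_2$, and again $h(n,\ell,\kappa)=L_\ell(n)$. So let $r\ge\ell+3$. Then $\sigma(\ell)=\binom{\ell}{s-1}$ and $h(n,\ell,\kappa)=L_\ell(n)+\binom{\ell}{s-2}$. We claim that
\begin{equation}\label{surplus}
\tau(k-1)\ge\rho\,\sigma(\ell)+\binom{\ell}{s-2}.
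\end{equation}
Put $c_i=\binom{\ell-1}{i}$, with $c_{-1}=0$. The $K_r$-free graph $T(2\ell+1,\ell+2)$ has $\ell-1$ parts of size two and three parts of size one. Hence
\begin{align*}
\tau(2\ell+1)&\ge 2^sc_s+3\cdot2^{s-1}c_{s-1}+3\cdot2^{s-2}c_{s-2}+2^{s-3}c_{s-3}\\
&\ge 2s\,c_s+(4s-2)c_{s-1}+(2s-1)c_{s-2}+c_{s-3}\\
&=2s\binom{\ell}{s}+2(s-1)\binom{\ell}{s-1}+\binom{\ell}{s-2}
=2\ell\,\sigma(\ell)+\binom{\ell}{s-2}.
\end{align*}
This is \eqref{surplus} for $\eps=1$. For $\eps=0$, we have $k-1=\rho=2\ell+2$, and \eqref{surplus} follows from
\[
\tau(2\ell+2)-\tau(2\ell+1)=\sigma(\lambda(2\ell+1))\ge\sigma(2\ell)\ge2\sigma(\ell).
\]
Finally, \eqref{surplus} and Lemma \ref{glue}$(1)$ give
\[
\varphi(n)=\tau(k-1)+\varphi(n-\rho)\ge\rho\,\sigma(\ell)+\binom{\ell}{s-2}+L_\ell(n-\rho)=h(n,\ell,\kappa).
\]
\hfill$\square$

\begin{lemma}\label{bottom}
If $n\ge k$ and $d<\kappa-m$, then $h(n,d,\kappa)\le\varphi(n)$. The inequality is strict when $\eps=1$ and $s=2$.
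\end{lemma}
{\bf Proof:} We have $\kappa-d=k-2>m\ge\mu(\ell)$ and $d<\kappa-m\le\ell$. Therefore
\[
h(n,d,\kappa)=\tau(k-2)+(n-k+2)\sigma(d),
\]
and by Lemma \ref{tangent}$(2)$,
\[
\lambda(k-2)\ge\lambda(\mu(\ell)+1)\ge\ell+1\ge d+2\ge2d.
\]
If $\sigma(d)=0$, the assertion is clear. So assume $s\le d+1$.

We first check that $\tau(k-1)\ge\rho\,\sigma(d)$. If $\eps=0$, then $s=2$ and $k\ge6$, so $\tau(k-1)\ge k-1$, as required. If $\eps=1$, then $k\ge7$, and $r\ge4$ because $\mu(\ell)<k-2\le2\ell$. By convexity, $\tau(k-1)/\rho\ge\tau(6)/5$. Since $T(6,3)$ has $12$ edges and $8$ triangles, this is at least $\sigma(2)$ for $s\in\{2,3\}$.

Now Lemma \ref{glue}$(1)$ gives
\[
\varphi(n)\ge\tau(k-1)+L_d(n-\rho)=\tau(k-1)+N_s(T(d,r-2))+(n-k)\sigma(d).
\]
Consequently,
\[
\varphi(n)-h(n,d,\kappa)\ge\sigma(\lambda(k-2))-2\sigma(d)+N_s(T(d,r-2))\ge N_s(T(d,r-2)).
\]
The last quantity is nonnegative, and it equals $1$ when $d=s=2$, since then $r\ge4$. \hfill$\square$

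\medskip
\noindent
{\bf Proofs of Theorem \ref{main} and Theorem \ref{path}:} The graphs in the two statements are $(r-1)$-partite and contain no forbidden cycle or path. This gives the lower bounds.

For the upper bounds, let $G$ be a graph of order $n$ with no forbidden subgraph. In the case of cycles we may assume that $G$ is connected, because an edge added between two components lies on no cycle. Let $Q_1,\dots,Q_w$ be the blocks of $G$ if $\eps=1$, and its components if $\eps=0$. Their orders $b_i$ satisfy $\sum_i(b_i-\eps)=n-\eps$, and each copy of $K_s$ lies in exactly one $Q_i$.

If $b_i\le k-1$, then $N_s(Q_i)\le\tau(b_i)\le M(b_i)$. If $b_i\ge k$, then Lemma \ref{core} allows us to apply Lemma \ref{count} to $Q_i$, with $\kappa$ in place of $k$. By Lemmas \ref{top} and \ref{bottom}, we again get $N_s(Q_i)\le M(b_i)$. So Lemma \ref{glue}$(2)$ yields
\[
N_s(G)=\sum_iN_s(Q_i)\le\sum_iM(b_i)\le M(n).
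\]
\hfill$\square$

\subsection{Proof of Theorem \ref{extremal}}
In this subsection $s=2$, $\eps=1$, and $3\le r\le t+1$. Then $m=\mu(t)\le2t$ and $h(n,t,k)=L_t(n)=e(G_2)$. We first determine when equality holds in Lemma \ref{count}$(1)$, and then examine the blocks of an extremal graph.

\begin{lemma}\label{equality}
Let $G$ be a $\{K_r,\C_{\ge k}\}$-free graph with $n\ge k$ vertices $v_1,\dots,v_n$ and $L_t(n)$ edges. Suppose that every $v_j$ with $j>m$ has at most $t$ earlier neighbors. Then $G=G_2$, or $k$ is even and $G$ is $G_3$ or $G_4$.
\end{lemma}
{\bf Proof:} Let $H_j=G[v_1,\dots,v_j]$. Since $L_t(n)=\tau(m)+t(n-m)$, Theorem \ref{zykov} shows that $H_m=T(m,r-1)$ and that every later vertex has exactly $t$ earlier neighbors. Hence
\[
\delta(H_j)\ge t\quad\textrm{and}\quad e(H_j)=L_t(j)\qquad\textrm{for all } j\ge m.
\]
For $j\ge2t+1$, call $H_j$ {\it good} if it has a set $B$ of $t$ vertices such that either $H_j-B$ has no edge, or $k$ is even, $j\ge2t+2$, and $H_j-B$ has exactly one edge. In a good graph, the set $I$ of isolated vertices of $H_j-B$ has size at least $t$. It is completely joined to $B$, because $\delta(H_j)\ge t$.

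\begin{claim}\label{types}
A good $H_j$ is the graph $G_2$, $G_3$, or $G_4$ of order $j$. If $H_j-B$ has an edge, then $t\ge3$, and the edge can be written as $uu'$ with $d_B(u)=t$ and $d_B(u')\ge t-1$.
\end{claim}
{\bf Proof of Claim \ref{types}:} Since $I\ne\emptyset$, the graph $G[B]$ is $K_{r-1}$-free. If $H_j-B$ has no edge, then $e(G[B])=e(T(t,r-2))$, so $H_j$ is $G_2$ by Theorem \ref{zykov}. Otherwise, let $uu'$ be the edge, with $d_B(u)\ge d_B(u')$. Counting edges gives
\[
e(G[B])+d_B(u)+d_B(u')+1=e(T(t,r-2))+2t.
\]
Hence $d_B(u)=t$ and $d_B(u')\ge t-1$. As $G$ now contains a triangle, $r\ge4$ and $t\ge3$. Moreover, the neighbors of $u'$ in $B$ induce a $K_{r-2}$-free graph.

If $d_B(u')=t-1$, then $G[B]=T(t,r-2)$, and the nonneighbor of $u'$ in $B$ must form a part of size one. So $t\le2r-5$ and $H_j$ is $G_3$.

If $d_B(u')=t$, then $G[B]$ is $K_{r-2}$-free. Moving a vertex from a largest part of $T(t,r-3)$ to a new part adds $\lceil t/(r-3)\rceil-1\ge1$ edges. Therefore
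\[
e(T(t,r-2))-1=e(G[B])\le e(T(t,r-3))\le e(T(t,r-2))-\lceil t/(r-3)\rceil+1.
\]
This forces $t\le2r-6$ and $G[B]=T(t,r-3)$, so $H_j$ is $G_4$. \hfill$\square$

\medskip
It remains to show that $H_n$ is good. By Dirac's theorem \cite{D52}, a graph of order $2t\ge4$ with minimum degree at least $t$ is Hamiltonian, so $H_{2t}$ is Hamiltonian. Let $j>2t$ be the least index for which $H_j$ is not. Then $j\le k$, so either $j=2t+1$ or $j=2t+2=k$.

Fix an oriented Hamilton cycle $C$ of $H_{j-1}$, and let $B$ be the set of the $t$ neighbors of $v_j$ on $C$. As $H_j$ is not Hamiltonian, no two vertices of $B$ are consecutive on $C$, the successors of the vertices of $B$ form an independent set, and so do their predecessors. The graph $C-B$ consists of $t$ single vertices if $j=2t+1$, and of $t-1$ single vertices and one edge if $j=2t+2$. Any two of its vertices, other than the ends of that edge, are both successors or both predecessors. So $H_j$ is good.

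Now let $j<n$ be any index for which $H_j$ is good, and put $v=v_{j+1}$. We show that $H_{j+1}$ is good. This is clear if all earlier neighbors of $v$ lie in $B$, so assume that one of them does not.

{\bf Case 1:} $H_j-B$ has no edge. Then $|I|\ge t+1$. Any two vertices of $I$ are joined by a path with $2t+1$ vertices, so $v$ has exactly one neighbor $w$ in $I$. Since $t\ge2$, it also has a neighbor $b\in B$. A $w$--$b$ path with $2t$ vertices, together with $v$, gives a cycle of length $2t+1$. So $k$ is even, and $H_{j+1}$ is good.

{\bf Case 2:} $H_j-B$ has the edge $uu'$ of Claim \ref{types}. Then $k=2t+2$ and $t\ge3$. For any $w\in V(H_j)\setminus B$ and $b\in B$, there is a $w$--$b$ path through $u$, $u'$, all of $B$, and exactly $t-1$ vertices of $I$. Indeed, choose a neighbor $b_1\in B\setminus\{b\}$ of $u'$. Begin with $wb_1u'u$ if $w\in I$, with $uu'$ if $w=u$, and with $u'u$ if $w=u'$. Then alternate between $B$ and $I$, going first to $b_1$ if $w=u$, and ending at $b$. This path has $2t+1$ vertices. Since $|I|\ge t$, it can be chosen to avoid any given $w'\in I\setminus\{w\}$.

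If $v$ has a neighbor in $B$, such a path gives a cycle of length $2t+2$ through $v$. Otherwise, $v$ has at least three earlier neighbors outside $B$. Choose two of them, $w$ and $w'$, with $w'\in I$. Extending the path by the edge $bw'$ gives a cycle of length $2t+3$ through $v$. Both outcomes are impossible, so Case 2 does not occur.

By induction $H_n$ is good, and Claim \ref{types} completes the proof. \hfill$\square$

\medskip
\noindent
{\bf Proof of Theorem \ref{extremal}:} All listed graphs are $(r-1)$-partite. Those in $(1)$ and $(2)$ have blocks of order less than $k$. The graphs $G_3$ and $G_4$ are subgraphs of $K_t\vee(K_2\cup I_{n-t-2})$, whose circumference is $2t+1$. So all listed graphs are $\h$-free. The graphs in $(2)$ have $f(n,k,r)$ edges, because $\lambda(k-3)=\lambda(k-2)$ when $r-1$ divides $k-2$. The graphs $G_3$ and $G_4$ have $e(G_2)$ edges; for $G_4$, note that $e(T(t,r-3))=e(T(t,r-2))-1$ when $r-1\le t\le2r-6$. By Theorem \ref{main}, all listed graphs are extremal.

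For the converse, observe that $\tau(k-1)\le e(T(k-1,t))$. This bound equals $2t^2-2t$ for odd $k$ and $2t^2-2$ for even $k$, so
\begin{equation}\label{deficit}
\tau(k-1)<(k-2)t.
\end{equation}
Also $e(T(t,r-2))<t(t-1)$. With \eqref{slope}, we obtain
\begin{equation}\label{strict}
M(y)<t(y-1)\qquad\textrm{for all } y\ge2.
\end{equation}
Let $G$ be extremal. Then $G$ is connected, and the proof of Theorem \ref{main} shows that every block of order $b$ has exactly $M(b)$ edges.

Suppose first that some block $Q$ has order $b\ge k$. Apply Lemmas \ref{core} and \ref{count} to $Q$ with $d=2$. In case $(2)$ of Lemma \ref{count}, the strict inequality in Lemma \ref{bottom} would give $e(Q)<M(b)$. So case $(1)$ holds, and $e(Q)=L_t(b)$. If $b<n$, then Lemma \ref{glue}$(2)$ and \eqref{strict} give
\[
e(G)\le L_t(b)+M(n-b+1)<L_t(n),
\]
a contradiction. Thus $G=Q$, and Lemma \ref{equality} yields $(3)$.

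Now suppose that all blocks have order at most $k-1$. Then $e(G)=\varphi(n)\ge L_t(n)$, and every block is a Tur\'an graph. If $r=3$, then $\tau(k-1)=L_t(k-1)$, and \eqref{strict} gives $\varphi(n)=\tau(k-1)+\varphi(n-k+2)<L_t(n)$. So $r\ge4$.

The list of block orders maximizes $\sum_i\tau(b_i)$ subject to $1\le b_i\le k-1$ and $\sum_i(b_i-1)=n-1$. Call an entry {\it small} if it lies between $2$ and $k-2$. Let $x\le y$ be two small entries of a maximizing list. Replacing them by $x-1$ and $y+1$ increases the sum by $\lambda(y)-\lambda(x-1)\ge0$. This increase must be zero, so $x=y$ and $r-1$ divides $x$. The new list is also maximizing, and its entry $x-1\ge2$ is small and not divisible by $r-1$. By what we just showed, it is the only small entry of the new list. Hence $x=k-2$, and the original list has no third small entry. So $G$ has either at most one block of small order, which gives $(1)$, or exactly two of order $k-2$, which gives $(2)$. \hfill$\square$

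\section{Concluding remarks}
Theorem \ref{main} shows that the two constructions of \cite{DNP} suffice for every $n$. It also locates the point at which $G_2$ takes over. For $3\le r\le t+1$, put
\[
D=(k-2)t-e(T(k-1,r-1)),\qquad E=t(t-1)-e(T(t,r-2)).
\]
Then $D>0$ by \eqref{deficit}, and $e(G_2)=t(n-1)-E$. By \eqref{slope}, $G_2$ is extremal for all $n\ge k$ with $n-1\ge(k-2)E/D$. It is not extremal when $n-1$ is a smaller multiple of $k-2$. For fixed $r$ and $k\to\infty$, this threshold is
\[
\Big(\frac{(r-1)^2}{4(r-2)}+o(1)\Big)k,
\]
which is linear in $k$. For even $k$ and $r=t+1$, we have $D=2$ and $E=\binom t2+1$, so the threshold is $(1/16+o(1))k^3$. Thus the cubic bound in Theorem \ref{DNP} has the correct order for this value of $r$.

The argument is not limited to cliques. Let $H$ be a graph with chromatic number $r\ge3$ that has an edge whose deletion lowers the chromatic number. By a theorem of Simonovits \cite{S68}, there is an $x_0$ such that $\ex(x,H)=e(T(x,r-1))$ for all $x\ge x_0$. For $s=2$, the proof of Lemma \ref{count} uses $K_r$-freeness only to bound the number of edges on a set of at least $m>t$ vertices, and the graphs $J(n,a,k)$ are $(r-1)$-partite. Hence, if $t\ge x_0$, Theorem \ref{conn}$(1)$ with $s=2$ holds for all $n\ge k$ with $H$ in place of $K_r$. This complements the results of \cite{DHP} for large $n$.

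We have classified the extremal graphs only for the edge problem with $\h=\{K_r,\C_{\ge k}\}$ and $r\le t+1$. For $s\ge3$, an edge lying in no $K_s$ can be deleted without changing the count, so a classification would have to allow for such edges.

\end{document}
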